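# A short proof that random groups are not $n$-cubulated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munro proved that a random group in the plain words model, at any positive density, has a fixed point whenever it acts on a CAT(0) cube complex of a given dimension $n$. We deduce this from a three-step lemma about halfspaces and one union bound. The proof allows $n$ to grow exponentially with the length of the relators. It also extends to the reduced words model with any number $k\ge2$ of generators.

## 1. Introduction

A group has *property $FW_n$* if each of its actions by cubical automorphisms on a CAT(0) cube complex of dimension at most $n$ fixes a point. The complex need not be locally finite, and hyperplane inversions are allowed.

Fix $k$ generators and a density $d\in(0,1)$. A *letter* is a generator or the inverse of a generator. The random group $G$ is presented by these generators and $\lfloor b^{dL}\rfloor$ independent random relators of length $L$.

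- In the *plain words model*, $b=2k$ and each relator is uniform among all words of length $L$.
- In the *reduced words model*, $k\ge 2$, $b=2k-1$, and each relator is uniform among the reduced words of length $L$. Our proof applies equally to cyclically reduced words.

### Previous results

In this subsection, statements about $G$ hold with probability tending to $1$ as $L\to\infty$.

In the reduced words model, Dahmani, Guirardel and Przytycki [DGP] proved $FW_1$ at every density, and Munro [M1] proved $FW_2$ for $k\ge7$. Property (T) implies $FW_n$ for all $n$ [NR]. It holds for $d>1/3$ by work of Żuk and Kotowski–Kotowski [Z, KK], and for $d>1/4$ by a recent preprint of Oppenheim [Op]. In the other direction, $G$ acts without a fixed point on some finite-dimensional CAT(0) cube complex if $d<1/4$ [A], and it acts properly and cocompactly on one if $d<1/6$ [OW].

The best result for all densities and dimensions is due to Munro [M2]. His main theorem is that, **for each fixed $n$ and $d$, the random group in the plain words model has $FW_n$.** He obtains the same conclusion for reduced words when $k$ is large in terms of $n$.

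To my knowledge, his is the only proof of these results. It chooses a vertex of minimal displacement and sorts the generators into five types relative to each nearby hyperplane. It then builds "checkpoint trees" by repeated pruning, and assembles them into "progressing automata" by induction on the number of pairwise crossing hyperplanes.

### What is new

The main contribution is a short proof of Munro's theorem, given in full in Sections 2 and 3. It needs no automata, no special basepoint and no induction on dimension. It yields the following stronger statement.

**Theorem 1.** *Fix $k\ge1$ and $d\in(0,1)$. For all sufficiently large $L$, with probability at least $1-\exp(-b^{dL/4})$, the random group in the plain words model has $FW_n$ for every $n\le b^{d^2L/100}$.*

Munro's theorem is the case of fixed $n$. The probability estimate also addresses his question about the rate of convergence [M2, §1.3].

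Section 4, which is not needed for Theorem 1, removes the restriction on the number of generators in the reduced words model.

**Theorem 2.** *The conclusion of Theorem 1 holds in the reduced words model for every $k\geq 2$.*

In particular, every cubulation of a random group at density $d<1/6$ has dimension at least exponential in $L$.

### The idea

In a random group, every dense set of moderately short words generates the group *as a monoid*, up to index two. So such a set cannot map a non-invariant halfspace into itself. On the other hand, in bounded dimension a random translate of a hyperplane often fails to cross it. Hence one side of the hyperplane is often mapped into the other side, and we call that side small. Smallness turns out to be invariant under the group, and each vertex lies in only finitely many small halfspaces. This bounds the orbits.

Two ingredients come from earlier work. The principle that a dense set of words contains a random relator is due to Gromov [G]. It also drives [DGP, M1, M2] and Orlef's proof that random groups are not left-orderable [Or]. Composing two "flips" to map a halfspace into itself, as in Step 2 below, is the device behind the Double Skewering Lemma of Caprace and Sageev [CS].

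## 2. A fixed-point criterion

We use three standard facts about a CAT(0) cube complex $X$ of dimension at most $n$. See [S] for the first two and [BH, I.7.19 and II.2.8] for the third.

- **(F1)** Each hyperplane partitions the vertex set into two nonempty *halfspaces* $h$ and $h^*$. The edge-path distance $\operatorname{dist}(x,y)$ between two vertices is the number of hyperplanes separating them.
- **(F2)** Two hyperplanes *cross* if each halfspace of the first meets each halfspace of the second. In particular, no hyperplane crosses itself. At most $n$ hyperplanes can cross pairwise.
- **(F3)** A group acting on $X$ with a bounded orbit fixes a point.

By (F3), a group has $FW_n$ if one of its finite-index subgroups does.

For a set $A$ of group elements, $Ah\subseteq h'$ means that $ah\subseteq h'$ for all $a\in A$.

**Proposition 3.** *Let $n\ge 1$, let $\Gamma$ be a group with a symmetric generating set $S$ containing $1$, and let $\mu$ be a finitely supported probability measure on $\Gamma$. Put $w=u^{-1}v$, where $u,v$ are independent with law $\mu$, and let $W$ be the finite set of values of $w$. Call $A\subseteq W$ **large** if*
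$$\mathbb P(w\in A)\ge \frac1{4n^2}.$$
*Suppose that $s^{-1}BsA$ generates $\Gamma$ as a monoid whenever $A,B$ are large and $s\in S$. Then $\Gamma$ has $FW_n$.*

*Proof.* Let $\Gamma$ act on a CAT(0) cube complex of dimension at most $n$. Call a halfspace $h$ *invariant* if $gh=h$ for all $g\in\Gamma$. Equivalently, $gh\subseteq h$ for all $g\in\Gamma$. Since $\{g:gh\subseteq h\}$ is a monoid, the hypothesis gives:

$$\text{if $A,B$ are large, $s\in S$ and $s^{-1}BsA\,h\subseteq h$, then $h$ is invariant.}\tag{$*$}$$

Call $h$ **small** if $Ah\subseteq h^*$ for some large $A$. A small halfspace is not invariant.

**Step 1. If the halfspaces of a hyperplane $H$ are not invariant, then one of them is small.**

Let $u_0,\dots,u_n$ be independent with law $\mu$. By (F2), there is always a pair $i<i'$ such that $u_iH$ and $u_{i'}H$ do not cross. Each $u_i^{-1}u_{i'}$ has the law of $w$, so
$$\mathbb P(wH\text{ does not cross }H)\ \ge\ \binom{n+1}{2}^{-1}\ \ge\ \frac1{n^2}.$$
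If $wH$ does not cross $H$, then $wh\subseteq h'$ for some halfspaces $h,h'$ of $H$. There are four choices of $(h,h')$, so for one of them there is a large set $A$ with $Ah\subseteq h'$. If $h'=h$, then $AAh\subseteq h$, contradicting $(*)$ with $s=1$. Hence $h'=h^*$, and $h$ is small.

**Step 2. The group $\Gamma$ permutes the small halfspaces.**

Let $h$ be small, say $Ah\subseteq h^*$ with $A$ large, and let $s\in S$. It suffices to show that $sh$ is small. Suppose it is not. Since $h$ is not invariant, neither is $sh$, so $sh^*$ is small by Step 1. Thus $Bsh^*\subseteq sh$ for some large $B$, and
$$s^{-1}BsA\,h\ \subseteq\ s^{-1}Bs\,h^*\ \subseteq\ h.$$
This contradicts $(*)$.

**Step 3. Orbits are bounded.**

Fix any vertex $x$, and let $N$ be the number of small halfspaces containing it. If $h$ is one of these, then $ax\in h^*$ for some $a\in W$. So by (F1),
$$N\le\sum_{a\in W}\operatorname{dist}(x,ax)<\infty.$$
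Let $g\in\Gamma$. By Step 2, the vertex $gx$ also lies in exactly $N$ small halfspaces. The halfspaces of a hyperplane separating $x$ from $gx$ are not invariant. By Step 1 one of them is small, and it contains either $x$ or $gx$. Therefore $\operatorname{dist}(x,gx)\le 2N$, and (F3) gives a fixed point. $\square$

## 3. Plain words: proof of Theorem 1

Here $b=2k$. Let $S\subseteq G$ be the set of elements represented by two-letter words. It is symmetric and contains $1$. It generates the subgroup $G^+$ of elements represented by words of even length, which has index at most $2$ in $G$.

**Lemma 4.** *Let $L$ be sufficiently large and let $j$ be an integer with $1\le j\le dL/5$. With probability at least $1-\exp(-b^{dL/4})$, every set $C$ of at least $b^{(1-d/2)j}$ words of length $j$ generates a submonoid of $G$ containing $G^+$.*

*Proof.* Write $L=qj+r$ with $1\le r\le j$. Given $C$ and a word $z$ of length $r$, consider the set $C^qz$ of concatenations $c_1\cdots c_qz$ with all $c_i\in C$. Its proportion among the words of length $L$ is
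$$|C|^q\,b^{-L}\ \ge\ b^{-dqj/2-r}\ \ge\ b^{-7dL/10}.$$
So the probability that it contains no relator is at most $\exp(-\frac12b^{3dL/10})$. The number of pairs $(C,z)$ is at most $2^{b^j}b^j\le\exp(2b^{dL/5})$. Hence, outside an event of probability at most
$$\exp\!\big(2b^{dL/5}-\tfrac12b^{3dL/10}\big)\ \le\ \exp(-b^{dL/4}),$$
every set $C^qz$ contains a relator.

In that case, the monoid generated by $C$ in $G$ contains $z^{-1}$ for every word $z$ of length $r$. That is, it contains every word of length $r$. Any two-letter word $aa'$ equals $(ay)(y^{-1}a')$ in $G$, where $y$ is any word of length $r-1$. So the monoid contains $S$, and hence $G^+$. $\square$

*Proof of Theorem 1.* Let $n=\lfloor b^{d^2L/100}\rfloor$, and let $m$ be the largest even integer such that $j:=4m+4\le dL/5$. Then $j>dL/5-8$, so
$$b^{dj/2}\ \ge\ b^{d^2L/10-4}.\tag{1}$$
Assume that the conclusion of Lemma 4 holds for this $j$. We apply Proposition 3 to $\Gamma=G^+$, taking $\mu$ to be the law of a uniform word of length $m$.

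Then $w$ is represented by a uniform word of length $2m$. So for each large set, at least $b^{2m}/(4n^2)$ words of length $2m$ represent elements of that set. Consequently, if $A,B$ are large and $s\in S$, the number of words of length $j$ representing elements of $s^{-1}BsA$ is at least
$$\frac{b^{4m}}{16n^4}=\frac{b^{j}}{16b^4n^4}\ \ge\ b^{(1-d/2)j}.$$
The last inequality holds for large $L$ by (1), since $n^4\le b^{d^2L/25}$.

By Lemma 4, $s^{-1}BsA$ generates $G^+$ as a monoid. By Proposition 3, $G^+$ has $FW_n$, and therefore so does $G$. $\square$

**Remark.** For fixed $n$ and $k$, the same proof works with only $e^{K\sqrt L}$ relators, for a constant $K=K(n,k)$. Choose an even $m$ with $j=4m+4=\sqrt L+O(1)$. The sets $C$ that we need have proportion at least $\kappa=1/(16b^4n^4)$ among the words of length $j$. So each $C^qz$ has proportion at least $\kappa^{L/j}b^{-j}=e^{-O(\sqrt L)}$. There are only $\exp(e^{O(\sqrt L)})$ pairs $(C,z)$, so the union bound tends to $0$ when $K$ is large.

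## 4. Reduced words: proof of Theorem 2

Now $k\ge2$ and $b=2k-1$. We use Proposition 3 again, and only have to account for cancellation. Let $F$ be the free group on the generators, and let $F^+$ be its normal subgroup of elements of even length.

**Lemma 5.** *Let $c$ be a letter and let $r\ge5$. Let $Z(c,r)$ be the set of reduced words of length $r$ that begin with $c$ and end with $c^{-1}$. Then $Z(c,r)$ is symmetric, and the subgroup $K\le F$ that it generates contains $F^+$.*

*Proof.* Symmetry is clear. Let $p,p'$ be reduced words of the same length $i\le3$, both beginning with $c$. There are at least four letters, so some letter $e$ differs from $c$ and from the inverses of the last letters of $p$ and $p'$. With $t=ec^{-(r-i-1)}$, both $pt$ and $p't$ lie in $Z(c,r)$. Hence $Kp=Kp'$.

Given letters $a,a'$, choose a letter $f\notin\{c^{-1},a^{-1},a'^{-1}\}$. By the previous paragraph,
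$$Kc^2a=Kcfa=Kcfa'=Kc^2a'.$$
So $c^2aa'^{-1}c^{-2}\in K$. The elements $aa'^{-1}$ generate $F^+$, so $K\supseteq c^2F^+c^{-2}=F^+$. $\square$

We control cancellation with **Haagerup's inequality** [H, Lemma 1.4]: if $\phi\colon F\to\mathbb R$ is supported on the elements of length $i$, then
$$\|\phi*\psi\|_2\le(i+1)\|\phi\|_2\|\psi\|_2\qquad\text{for all }\psi\in\ell^2(F).$$

*Proof of Theorem 2.* Define $S$, $G^+$, $n$, $m$ and $j$ as in Section 3, with the new value of $b$, so that (1) holds. Throughout, $L$ is large, and all error terms depend only on $k$, $d$ and $L$.

Let $T\subseteq F$ be the set of elements of length $m$, so that $b^m\le|T|\le2b^m$. Let $\tau$ be the uniform probability measure on $T$, and put $\nu=\tau*\tau$. We apply Proposition 3 to $G^+$, with $\mu$ the image of $\tau$. Since $\tau$ is symmetric, the law of $w$ is the image of $\nu$.

Call a set $A\subseteq TT$ large if $\nu(A)\ge1/(4n^2)$. It suffices to prove the following with the stated probability: for all large $A,B\subseteq TT$ and all two-letter words $s$, the image of
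$$C=s^{-1}BsA\subseteq F^+$$
generates $G^+$ as a monoid.

**The powers of $C$ are big.** Suppose $\phi$ is supported on elements of length at most $2m$. Splitting $\phi$ according to length, and using Haagerup's inequality and Cauchy–Schwarz, we get
$$\|\phi*\psi\|_2^2\ \le\ (2m+1)^3\|\phi\|_2^2\|\psi\|_2^2\ \le\ L^3\|\phi\|_2^2\|\psi\|_2^2 .$$
So if $A$ is large and $E\subseteq F$ is finite, Cauchy–Schwarz gives
$$\frac1{16n^4}\ \le\ \nu(A)^2\ \le\ |A|\,\|\tau*\tau\|_2^2\ \le\ |A|\,L^3b^{-2m}$$
and
$$(|A||E|)^2\ =\ \|1_A*1_E\|_1^2\ \le\ |AE|\,\|1_A*1_E\|_2^2\ \le\ |AE|\,L^3|A||E|.$$
Together these show that $|AE|\ge b^{2m}|E|/(16n^4L^6)$. Applying this first to $A$ and then to $B$ yields
$$|CE|\ \ge\ \frac{b^{j}}{256\,b^4n^8L^{12}}\,|E|\ \ge\ b^{(1-d/2)j}|E|,$$
where the last step uses (1) and $n^8\le b^{8d^2L/100}$.

Let $q=\lfloor(L-5)/j\rfloor$. The elements of the product set $C^q\subseteq F$ have length at most $qj\le L-5$, and
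$$|C^q|\ \ge\ b^{(1-d/2)qj}\ \ge\ b^{L-5-j-dL/2}\ \ge\ b^{L-7dL/10-5}.$$

**Completing them to relators.** Sort the nontrivial elements of $C^q$ by length, first letter and last letter. There are at most $4k^2L$ classes, so some class $Y$ has
$$|Y|\ge b^{L-7dL/10-o(L)}.$$
Let $\ell\le L-5$ be the common length of its elements. Choose a letter $c$ different from their first letter and from the inverse of their last letter, and put $Z=Z(c,L-\ell)$. These choices depend on $(A,B,s)$ but not on the relators.

For each $z\in Z$, the set $Yz$ consists of $|Y|$ cyclically reduced words of length $L$. There are at most $2b^L$ reduced words of length $L$. So the probability that $Yz$ contains no relator is at most $\exp(-b^{3dL/10-o(L)})$.

Since $|TT|\le4b^{2m}\le b^j$, the number of quadruples $(A,B,s,z)$ is at most
$$4^{b^j}(2k)^{L+2}=\exp\!\big(O(b^{dL/5})\big).$$
Hence, with probability at least $1-\exp(-b^{dL/4})$, every one of the sets $Yz$ contains a relator.

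In that case, the monoid generated by the image of $C$ contains the image of $Z^{-1}=Z$. By Lemma 5, this monoid is all of $G^+$. Proposition 3 shows that $G^+$ has $FW_n$, and therefore so does $G$. $\square$

## References

[A] C. J. Ashcroft, *Random groups do not have Property (T) at densities below 1/4*, arXiv:2206.14616.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren Math. Wiss. 319, Springer, 1999.

[CS] P.-E. Caprace and M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011), 851–891.

[DGP] F. Dahmani, V. Guirardel and P. Przytycki, *Random groups do not split*, Math. Ann. 349 (2011), 657–673.

[G] M. Gromov, *Asymptotic invariants of infinite groups*, in Geometric Group Theory, Vol. 2, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

[H] U. Haagerup, *An example of a nonnuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979), 279–293.

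[KK] M. Kotowski and M. Kotowski, *Random groups and property (T): Żuk's theorem revisited*, J. London Math. Soc. 88 (2013), 396–416.

[M1] Z. Munro, *Random group actions on CAT(0) square complexes*, arXiv:2210.06378.

[M2] Z. Munro, *Random groups are not n-cubulated*, arXiv:2403.08522.

[NR] G. Niblo and L. Reeves, *Groups acting on CAT(0) cube complexes*, Geom. Topol. 1 (1997), 1–7.

[OW] Y. Ollivier and D. T. Wise, *Cubulating random groups at density less than 1/6*, Trans. Amer. Math. Soc. 363 (2011), 4701–4733.

[Op] I. Oppenheim, *The property (T) threshold for random groups and Banach fixed point properties*, arXiv:2609.21255.

[Or] D. Orlef, *Random groups are not left-orderable*, arXiv:1409.1289.

[S] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995), 585–617.

[Z] A. Żuk, *Property (T) and Kazhdan constants for discrete groups*, Geom. Funct. Anal. 13 (2003), 643–670.
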